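\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\alph*), font=\normalfont\bfseries}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Que}[Thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Asynchronous DeGroot dynamics on general networks: sharp consensus time and fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the asynchronous DeGroot dynamics, every vertex of a graph holds a real opinion and, at the rings of its own Poisson clock, adopts the average opinion of its neighbors. Let $\tau_\epsilon$ be the time needed for all opinions to come within $\epsilon$ of each other.

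For i.i.d.\ opinions in $[0,1]$ on a connected $n$-vertex graph of bounded degree, Elboim, Peres and Peretz proved that $\E(\tau_\epsilon)\le(\epsilon^{-1}\log n)^C$ for some constant $C$. They also showed that the cycle needs time at least of order $\epsilon^{-4}\log^2n$.

We prove the matching bound $\E(\tau_\epsilon)=O(\epsilon^{-4}\log^2n)$ on all these graphs, and on regular graphs of any degree. We also prove their conjecture on the decay of the dual fragmentation process on non-reversible networks, including the endpoint exponent $1/2$, and we find the optimal tail exponent for the largest fragment.
\end{abstract}

\section{Introduction}

\subsection{Problem setting}

The DeGroot model \cite{DeG} is a basic model of social learning. We consider its asynchronous version. A {\bf network} is a stochastic matrix $P$ on a finite or countable set $V$, and we write $n:=|V|\le\infty$. The vertices carry independent Poisson clocks of rate $1$, which are also independent of the initial profile $f_0:V\to\mathbb R$. In the {\bf asynchronous DeGroot dynamics}, a ring at $v$ at time $t$ changes only the opinion of $v$, to
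\[
f_t(v):=\sum_{w\in V}P(v,w)f_{t-}(w)\,.
\]
The dynamics on a graph $G$ is the case where $P$ is the simple random walk on $G$. Put $\osc f:=\sup f-\inf f$. The quantity $\osc f_t$ never increases, and the {\bf $\epsilon$-consensus time} is
\[
\tau_\epsilon:=\inf\{t\ge0:\osc f_t\le\epsilon\}\,.
\]

\begin{Fact}[\cite{EPP}, Theorem 1.3 and the paragraph after it]\label{fact:EPP}
There is an absolute constant $C$ such that $\E(\tau_\epsilon)\le(\epsilon^{-1}\log n)^C$ for i.i.d.\ opinions in $[0,1]$ on any connected graph, once $n$ is large in terms of the maximal degree. On the $n$-cycle, suitable i.i.d.\ opinions give $\E(\tau_\epsilon)\ge c\epsilon^{-4}\log^2n$ for small $\epsilon\ge n^{-1/9}$.
\end{Fact}

\begin{Que}\label{que:cycle}
Up to constants, is the cycle the slowest graph of bounded degree?
\end{Que}

By linearity, $f_t=M_tf_0$ for a random stochastic matrix $M_t$. The row $M_t(o,\cdot)$ is distributed as the {\bf fragmentation process} from $o$ at time $t$. Elboim, Peres and Peretz studied it on all networks that satisfy, for some $C_0<n/2$,
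\begin{equation}\label{eq:A1}
P^j(x,y)\le C_0j^{-1/2}\qquad\text{for all }x,y\in V\text{ and }1\le j\le n^2\,.
\end{equation}
They showed that $\E\sum_vM_t(o,v)^2$ decays at least as fast as $t^{-\alpha}$ for some $\alpha\in(0,1/2)$, and they obtained $\alpha=1/2$ for reversible networks with comparable stationary weights \cite[Propositions 3.5 and 3.6]{EPP}. They conjectured that the following question has a positive answer \cite[Remark 4.13]{EPP}.

\begin{Que}\label{que:conj}
Under \eqref{eq:A1} alone, can $\alpha$ be taken arbitrarily close to $1/2$?
\end{Que}

\subsection{Main results: sharp bounds for consensus time and fragmentation}

We answer both questions positively. Theorem \ref{thm:graphs} settles Question \ref{que:cycle}.

\begin{Thm}\label{thm:graphs}
For every $\Delta$ there is a constant $C$ with the following property. On every connected graph with $n\ge C$ vertices and maximal degree at most $\Delta$, i.i.d.\ initial opinions in $[0,1]$ satisfy
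\[
\E(\tau_\epsilon)\le C\epsilon^{-4}\log^2n\qquad\text{for all }\epsilon\in(0,1]\,.
\]
The same holds on connected Eulerian digraphs, if $P$ is the lazy simple random walk or if all out-degrees are at least $2$. In the regular case, $C$ does not depend on $\Delta$.
\end{Thm}

Our proofs use neither reversibility nor a stationary measure. Let $H_t:=e^{t(P-I)}$ and $t_*:=\min(t,n^2)$.

\begin{Def}\label{def:diff}
Let $K$ be a positive integer. A network is {\bf $K$-diffusive} if
\begin{equation}\label{eq:diff}
H_t(x,y)\le\phi(t):=Kt_*^{-1/2}\quad\text{and}\quad P^K(x,y)\le\tfrac12\qquad\text{for all }x,y\in V,\ t>0\,.
\end{equation}
A finite network is {\bf $K$-mixing} if $\osc(H_{Kn^2}f)\le\frac14\osc f$ for all $f$.
\end{Def}

Every network satisfying \eqref{eq:A1} is $K$-diffusive with $K=K(C_0)$; see Claim \ref{cl:examples}. The second condition in \eqref{eq:diff} excludes networks such as the directed cycle, where the dynamics is a voter model. From now on, $C$ and $c$ denote positive constants that depend only on $K$.

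\begin{Thm}\label{thm:consensus}
Let $P$ be $K$-diffusive and $K$-mixing, let $n\ge C$, and let $\epsilon\in(0,1]$.
\begin{enumerate}
\item For i.i.d.\ initial opinions in $[0,1]$, we have $\E(\tau_\epsilon)\le C\epsilon^{-4}\log^2n$.
\item If $f_0:V\to[0,1]$ is deterministic and $\osc(H_uf_0)\le\epsilon/2$, then $\E(\tau_\epsilon)\le u+C\epsilon^{-4}\log^2n$.
\end{enumerate}
\end{Thm}

Part (b) says that, from any profile, asynchrony adds a delay of only $O_\epsilon(\log^2n)$ to the deterministic heat flow. Part (a) comes from a Bernstein inequality for a single opinion.

\begin{Thm}\label{thm:bernstein}
Let $P$ be $K$-diffusive, and let the initial opinions be i.i.d.\ in $[0,1]$ with mean $\mu$ and variance $\sigma^2$. For all $o\in V$ and $t,\epsilon>0$,
\[
\PP\bigl(|f_t(o)-\mu|\ge\epsilon\bigr)\le C\exp\Bigl(-\frac{c\,\epsilon^2\sqrt{t_*}}{\sigma^2+\epsilon}\Bigr)\,.
\]
\end{Thm}

Theorem \ref{thm:frag}(a) settles Question \ref{que:conj}, and shows that even $\alpha=1/2$ is allowed.

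\begin{Thm}\label{thm:frag}
Let $P$ be $K$-diffusive. For all $o\in V$, $t>0$ and $\epsilon\in(0,1]$,
\begin{enumerate}
\item $\E\sum_{v}M_t(o,v)^2\le Ct_*^{-1/2}$;
\item $\PP\bigl(\max_vM_t(o,v)\ge\epsilon\bigr)\le C\epsilon^{-1}\exp(-c\epsilon\sqrt{t_*})$.
\end{enumerate}
\end{Thm}

A simple example, included for completeness, shows that neither rate can be improved.

\begin{Prop}\label{prop:lower}
The network on $\mathbb Z$ with $P(x,x)=P(x,x+1)=1/2$ satisfies \eqref{eq:A1}. For $t\ge1$ and $0<\epsilon\le1/112$, it has
\[
\E\sum_vM_t(0,v)^2\ge\frac1{12\sqrt t}\qquad\text{and}\qquad\PP\bigl(\max_vM_t(0,v)\ge\epsilon\bigr)\ge\epsilon\exp(-112\epsilon\sqrt t)\,.
\]
\end{Prop}

\begin{Remark}
Theorem 3.3 of \cite{EPP} provides a universal $\beta>0$ such that, on infinite networks satisfying \eqref{eq:A1}, the probability in Theorem \ref{thm:frag}(b) is less than $\exp(-t^\beta)$ for each $\epsilon$ and all large $t$. The last two results show that this holds exactly when $\beta<1/2$.
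\end{Remark}

\subsection{Related works}

The closest earlier work is \cite{EPP}, whose arXiv numbering we follow. The DeGroot and fragmentation processes are also known as the smoothing and potlatch processes, and their duality goes back to Liggett and Spitzer \cite{LS}. Walks that share their clocks, which we use in Section \ref{sec:frag}, appear in \cite{LS,BBPS,EPP}. Banerjee and Burdzy \cite{BB} obtained rates of convergence for these processes in terms of the spectral gap, with finer results on tori and $\mathbb Z^d$. Consensus times for nonlinear versions of the dynamics are studied in \cite{ANP,Gan}.

For the edge-averaging process, the order $\log^2n$ was established in \cite{EPP2}. There the sum of the squared fragments is monotone in time, and it exceeds $6t_*^{-1/2}$ with probability at most $e^{-t_*/30}$. Both properties fail for the DeGroot dynamics, because a vertex whose clock is silent accumulates mass.

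Zuo \cite{Zuo} treated edge-averaging with $L^p$ opinions. The key idea of that paper is to cut the profile at a threshold, run the linear dynamics on the small part and the big part, and estimate the two parts by different means. We use this cut for another purpose. Applied at all thresholds, as in the Marcinkiewicz interpolation theorem \cite[Chapter I]{Stein}, it turns a $k$-th moment bound for the fluctuations into a $2k$-th moment bound at the cost of a square root (Lemma \ref{lem:cut}). We repair this loss by running the dynamics four times as long (Lemma \ref{lem:rec}). Thus $k$ moments are controlled by time $O(k^2)$, and taking $k$ of order $\log n$ gives the time $\log^2n$.

\section{Fragmentation process on general networks}\label{sec:frag}

Measures are row vectors and functions are column vectors, so $wf=\sum_vw(v)f(v)$. Powers, absolute values and inequalities of vectors are taken entrywise. We write $\|\cdot\|_k$ for the $L^k$ norm of a random variable.

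\begin{Def}
A {\bf walker} from $x$ samples a Markov chain $\gamma_0=x,\gamma_1,\dots$ with matrix $P$, independently of the clocks. It advances one step along $\gamma$ whenever the clock at its current vertex rings. For $a\le b$, let $M_{a,b}(x,\cdot)$ be the conditional law, given the clocks, of the final position of a walker from $x$ that reads the rings in $(a,b]$ backwards in time. Put
\[
M_t:=M_{0,t}\qquad\text{and}\qquad D_t:=M_t-H_t\,.
\]
\end{Def}

A walker steps at rate $1$, so $M_{a,b}$ is stochastic and $\E M_{a,b}=H_{b-a}$. Matrices of disjoint intervals are independent, and $M_{a,b}=M_{s,b}M_{a,s}$ for $a\le s\le b$. For bounded $f_0$, conditioning on the first step of the walker shows that $f_t:=M_tf_0$ obeys the update rule. On infinite networks this formula defines the dynamics, as in \cite[Definition 3.1]{EPP}. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
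\E|M_tf|^k\le H_t|f|^k\qquad(k\ge1)\,.
\end{equation}

{\bf Convention.} In a product such as $M_sD_rM_t$, the factors are built from consecutive disjoint time intervals of the indicated lengths, the earliest one on the right. In particular, the factors are independent and $M_sM_t=M_{s+t}$.

\begin{Claim}\label{cl:examples}
\begin{enumerate}
\item Condition \eqref{eq:A1} implies that $P$ is $K$-diffusive with $K=K(C_0)$.
\item The networks in Theorem \ref{thm:graphs} are $K$-diffusive and $K$-mixing for $n\ge n_0$. Here $K$ and $n_0$ depend only on $\Delta$, and are absolute in the regular case.
\end{enumerate}
\end{Claim}

\begin{proof}
(a) The largest entry of $P^j$ is non-increasing in $j$. It is at most $1/2$ at $j=\lceil4C_0^2\rceil\le n^2$. For all $j\ge0$ it is at most $C_1((j+1)^{-1/2}+1/n)$, where $C_1:=\max(2C_0,1)$. A Poisson variable $J$ of mean $t$ has $\E(J+1)^{-1}\le1/t$, so the entries of $H_t$ are at most $2C_1t_*^{-1/2}$.

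(b) Regard undirected graphs as Eulerian digraphs. Let $Q$ be the lazy simple random walk and $\pi$ its stationary law. By \cite[Lemma 2.4 and Theorem 1.2]{BPS}, there is $C_2=C_2(\Delta)$, absolute in the regular case, such that
\[
Q^j(x,y)\le C_2j^{-1/2}\quad(1\le j\le n^2)\,,\qquad Q^j(x,y)\ge\tfrac34\pi(y)\quad(j\ge C_2n^2)\,.
\]
The matrix $H_t$ equals $e^{t(Q-I)}$ or $e^{2t(Q-I)}$. Hence the first estimate bounds $H_t$ as in (a). The second shows that $Q^j$ contracts oscillations by a factor $16$ for $j\ge2\lceil C_2n^2\rceil$, which gives the mixing condition.

Finally, all entries of $P$ are at most $1/2$, unless the graph is undirected and has a leaf. In that case we use (a), since \eqref{eq:A1} holds on large connected undirected graphs of bounded degree \cite[Remark 3.2]{EPP}.
\end{proof}

Until the end of Section \ref{sec:upper}, the network is $K$-diffusive. The next lemma is the only place where the second condition in \eqref{eq:diff} is used.

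\begin{Lemma}\label{lem:split}
Let $f$ be bounded and $h:=(P-I)f$. Then
\[
H_1f^2-\E(M_1f)^2\ge cP^Kh^2\,.
\]
\end{Lemma}

\begin{proof}
Let $X,X'$ be two walkers from $x$ that use the same clocks and independent chains $\gamma,\gamma'$. Indexed by elapsed time, the pair $(X,X')$ is a Markov chain. The left side of the inequality, evaluated at $x$, equals $\frac12\E(f(X_1)-f(X_1'))^2$.

We first show that
\begin{equation}\label{eq:sep}
\PP\bigl(X_{1/2}=v\ne X'_{1/2}\bigr)\ge cP^K(x,v)\qquad\text{for all }v\,.
\end{equation}
The event $\{\gamma_K=v\ne\gamma'_K\}$ has probability at least $P^K(x,v)/2$. Fix $\gamma,\gamma'$ in this event. For $j=K-1$ or $j=K$, the sequences $(\gamma_i)_{i\le j}$ and $(\gamma'_i)_{i\le j}$ visit $v$ a different number of times. Suppose that $\gamma$ has more visits; otherwise exchange the roles of the walkers.

Let the clocks at $\gamma_0,\gamma_1,\dots$ ring in this order. After $i$ rings the walkers are at $\gamma_i$ and $\gamma'_{b_i}$, where $b_i\le i$ is non-decreasing in $i$. If both are at $v$, then $b_{i+1}=b_i+1$. If they were both at $v$ for every $i\le j$ with $\gamma_i=v$, then $i\mapsto b_i$ would inject the visits of $\gamma$ into those of $\gamma'$, which is impossible. So after some number $i\le K$ of rings, exactly one walker is at $v$.

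Consider the clocks at the vertices $\gamma_0,\dots,\gamma_K,\gamma_0',\dots,\gamma_K'$. With probability at least $e^{-K-1}2^{-K}/K!$, they produce precisely these $i$ rings, in this order, by time $1/2$. Since $X$ and $X'$ are exchangeable, \eqref{eq:sep} follows.

Now suppose that the pair is at $(v,v')$ at time $1/2$, with $v\ne v'$. With probability $e^{-1}$ neither clock rings before time $1$. For each $y$, with probability at least $\frac12e^{-3/2}P(v,y)$, the only step before time $1$ is a step of $X$ to $y$. Therefore the conditional expectation of $(f(X_1)-f(X_1'))^2$ is at least
\begin{align*}
&c\sum_yP(v,y)\bigl[(f(v)-f(v'))^2+(f(y)-f(v'))^2\bigr]\\
&\qquad\ge\frac c2\sum_yP(v,y)(f(y)-f(v))^2\ge\frac c2h(v)^2\,.
\end{align*}
Multiply by \eqref{eq:sep} and sum over $v$.
\end{proof}

\section{Smoothed fluctuations for deterministic initial profile}\label{sec:smooth}

In this section we fix $o\in V$, times $r,u\ge0$, and a bounded deterministic profile $f$. Our goal is to estimate $H_rD_uf(o)$.

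We will use the following form of the Burkholder--Rosenthal inequality, which in the real-valued case is due to Hitczenko.

\begin{Thm}[\cite{Pin}, Theorem 4.1]
There is an absolute constant $C$ such that, for every $k\ge2$ and every finite martingale difference sequence $(d_i)$,
\[
\Bigl\|\sum_id_i\Bigr\|_k\le C\sqrt k\,\Bigl\|\Bigl(\sum_i\E(d_i^2\mid\mathcal F_{i-1})\Bigr)^{1/2}\Bigr\|_k+Ck\,\bigl\|\max_i|d_i|\bigr\|_k\,.
\]
\end{Thm}

Let $(Y_s)_{s\le u}$ be a bounded c\`adl\`ag martingale with $Y_0=0$, whose predictable quadratic variation $\langle Y\rangle$ has a bounded density. Then
\begin{equation}\label{eq:BR}
\|Y_u\|_k\le C\sqrt k\,\bigl\|\langle Y\rangle_u^{1/2}\bigr\|_k+Ck\,\bigl\|\sup_{s\le u}|Y_s-Y_{s-}|\bigr\|_k\,.
\end{equation}
Indeed, apply the theorem along partitions with mesh tending to $0$. The sum of conditional variances tends to $\langle Y\rangle_u$ in $L^2$, the largest increment tends to the largest jump, and both are uniformly bounded.

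For $0\le s\le u$, define
\[
f_s:=M_sf\,,\quad h_s:=(P-I)f_s\,,\quad p_s:=H_{r+u-s}(o,\cdot)\,,\quad w_s:=\sum_{j\ge0}2^{-j-1}p_sP^j\,.
\]
The probability measure $w_s$ satisfies $\partial_sw_s=-w_s(P-I)$ and
\begin{equation}\label{eq:w}
p_s\le2w_s\,,\qquad w_sP\le2w_s\,,\qquad w_sH_1\le ew_s\,.
\end{equation}
A ring at $v$ adds $h_{s-}(v)$ to the opinion of $v$. Hence $N_s:=p_sf_s-p_0f$ is a bounded martingale, which jumps by $p_s(v)h_{s-}(v)$ at such a ring. We have
\begin{equation}\label{eq:N}
N_u=H_rD_uf(o)\,,\qquad\langle N\rangle_u=\int_0^u\sum_vp_s(v)^2h_s(v)^2\,ds\,.
\end{equation}
We therefore need to control $W:=\int_0^uw_sh_s^2\,ds$, uniformly in $u$.

Lemma \ref{lem:split} involves the weight $w_sP^K$ rather than $w_s$, so we compare the two. Put $\lambda:=r+u-s$ and $a_i:=e^{-\lambda}\lambda^i/i!$. Then $w_s=\sum_{i,j}a_i2^{-j-1}P^{i+j}(o,\cdot)$. Let $\rho_s$ be the part of this sum with $i<\lambda/2+K$. For all other $i$ we have $a_i\le2^Ka_{i-K}$. Thus
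\begin{equation}\label{eq:rho}
w_s\le2^Kw_sP^K+\rho_s\,,\qquad\rho_s(V)\le2^{\lambda/2+K}\sum_ia_i2^{-i}\le2^Ke^{-\lambda/8}\,.
\end{equation}
Define
\[
R:=\int_0^u\rho_sh_s^2\,ds\,,\qquad\nu:=w_0+\int_0^u\rho_s(I+P)H_s\,ds\,.
\]
The measure $\nu$ does not depend on $f$, and its mass lies in $[1,C]$. By \eqref{eq:jensen} we have $\E|h_s|^k\le2^{k-1}(I+P)H_s|f|^k$. H\"older's inequality for the finite measure $\rho_s\,ds$ then gives
\begin{equation}\label{eq:R}
\|R\|_{k/2}\le C(\nu|f|^k)^{2/k}\qquad(k\ge2)\,.
\end{equation}

To bound the rest of $W$, we use the quadratic functional
\[
q(g):=\int_0^1H_{1-\theta}\,\E(M_\theta g)^2\,d\theta\qquad\text{for deterministic bounded }g\,,
\]
and put $Z_s:=w_sq(f_s)\ge0$. We can write
\begin{equation}\label{eq:Pi}
Z_s=\sum_{v,v'}\Pi_s(v,v')f_s(v)f_s(v')\,,
\end{equation}
where $\Pi_s$ is a deterministic symmetric probability measure on $V^2$ whose marginals equal $w_sH_1$. Let $Y$ be the martingale part of $Z$, that is, the compensated sum of its jumps.

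\begin{Lemma}\label{lem:diss}
We have $W\le C(e\,w_0f^2+Y_u)+R$. In particular,
\begin{equation}\label{eq:diss}
\int_0^up_s\,\E h_s^2\,ds\le2\,\E W\le C\,\nu f^2\,.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Lambda$ be the generator of the pair of walkers in Lemma \ref{lem:split}; its jump rates are at most $2$. The update rule shows that, at a profile $g$, the drift of $g(v)g(v')$ is $\Lambda(g\otimes g)(v,v')$. Put
\[
F_\theta(x):=\E(M_\theta g(x))^2=e^{\theta\Lambda}(g\otimes g)(x,x)\,.
\]
It follows that the drift of $F_\theta$, as a function of the profile, is $\partial_\theta F_\theta$. Taking $g=f_s$ and using $\partial_sw_s=-w_s(P-I)$, we find that the drift of $Z_s$ is
\[
w_s\int_0^1\partial_\theta(H_{1-\theta}F_\theta)\,d\theta=w_s(F_1-H_1f_s^2)\le-c\,w_sP^Kh_s^2\,,
\]
by Lemma \ref{lem:split}. Also $Z_u\ge0$, and $Z_0\le w_0H_1f^2\le e\,w_0f^2$ by \eqref{eq:jensen} and \eqref{eq:w}. Hence
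\[
c\int_0^uw_sP^Kh_s^2\,ds\le e\,w_0f^2+Y_u\,.
\]
Now \eqref{eq:rho} gives the first assertion. For the second, take expectations and use \eqref{eq:R} with $k=2$.
\end{proof}

\begin{Prop}\label{prop:smooth}
Let $r>0$ and $k\ge4$. Write $\phi:=\phi(r)$ and suppose that $k\phi\le1$.
\begin{enumerate}
\item We have $\|H_rD_uf(o)\|_k\le C\sqrt{k\phi}\,(\nu|f|^k)^{1/k}$.
\item If $\sup|f|\le1$, then $\|H_rD_uf(o)\|_k\le C\sqrt{k\phi\,w_0f^2}+Ck\phi$.
\end{enumerate}
\end{Prop}

\begin{proof}
Both $p_s$ and $w_s$ are averages of rows of $H_r$, so their entries are at most $\phi$. Put
\[
S:=\sup_{s\le u}\bigl(w_s|f_s|^{k/2}\bigr)^{2/k}\,,\qquad B:=\min\bigl(\phi^{-2/k}S,\ \sup|f|\bigr)\,.
\]
The process $w_s|f_s|^{k/2}$ is dominated by the martingale $w_sM_s|f|^{k/2}$, whose second moment is at most $w_0|f|^k$. Doob's $L^2$ inequality gives
\begin{equation}\label{eq:S}
\|S\|_k\le2(w_0|f|^k)^{1/k}\,.
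\end{equation}

Let $m$ be any measure with $m\le ew_s$ and $m(V)\le e\phi$. H\"older's inequality gives $mf_s^2\le m(V)^{1-4/k}(m|f_s|^{k/2})^{4/k}$. Together with $|f_s|\le\sup|f|$, this yields
\begin{equation}\label{eq:local}
mf_s^2\le e\phi B^2\,.
\end{equation}
By \eqref{eq:w}, we may take $m$ to be $w_s(v)\delta_v$, $w_s(v)P(v,\cdot)$ or $\Pi_s(v,\cdot)$. The first two choices give
\begin{equation}\label{eq:jump}
w_s(v)h_s(v)^2\le C\phi B^2\,.
\end{equation}
The same bounds hold for left limits in $s$.

By \eqref{eq:Pi}, a ring at $v$ in the state $f_s$ changes $Z$ by
\[
J_s(v):=2h_s(v)\sum_{v'}\Pi_s(v,v')f_s(v')+\Pi_s(v,v)h_s(v)^2\,.
\]
The measure $\Pi_s(v,\cdot)$ has mass at most $ew_s(v)$. So the Cauchy--Schwarz inequality, \eqref{eq:local} and \eqref{eq:jump} imply
\[
J_s(v)^2\le C\phi B^2\,w_s(v)h_s(v)^2\le C\phi^2B^4\,.
\]
Thus $\langle Y\rangle_u\le C\phi B^2W$, and the jumps of $Y$ are at most $C\phi B^2$ in absolute value. Applying \eqref{eq:BR} with exponent $k/2\ge2$, we obtain
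\[
\|Y_u\|_{k/2}\le C\sqrt{k\phi}\,\|B\|_k\|W\|_{k/2}^{1/2}+Ck\phi\|B\|_k^2\,.
\]
We insert this in Lemma \ref{lem:diss}. Since $W$ is bounded, we can solve the resulting quadratic inequality to get
\[
\|W\|_{k/2}\le C\bigl(w_0f^2+\|R\|_{k/2}+k\phi\|B\|_k^2\bigr)\,.
\]

By \eqref{eq:N} we have $\langle N\rangle_u\le2\phi W$, and by \eqref{eq:jump} the jumps of $N$ are at most $C\phi B$ in absolute value. A second application of \eqref{eq:BR} gives
\[
\|N_u\|_k\le C\sqrt{k\phi}\,\bigl(w_0f^2+\|R\|_{k/2}\bigr)^{1/2}+Ck\phi\|B\|_k\,.
\]
Part (a) follows from \eqref{eq:R}, \eqref{eq:S} and
\[
k\phi^{1-2/k}=\sqrt{k\phi}\,(k\phi)^{1/2-2/k}k^{2/k}\le3\sqrt{k\phi}\,.
\]
For part (b), use $B\le1$ and $R\le Ce^{-r/8}\le C\phi$, which follows from \eqref{eq:rho}.
\end{proof}

\section{High moments of the fluctuations}\label{sec:moments}

We now replace the deterministic smoothing $H_r$ in Proposition \ref{prop:smooth} by the random matrix $M_r$. The random matrices in this section have rows whose $\ell^1$ norms are bounded by a deterministic constant. We measure them by the following quantity, modelled on Pietsch's description of absolutely summing operators \cite{Pie}.

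\begin{Def}\label{def:norm}
For a random matrix $T$ and $k\ge2$, let $\tn{T}_k$ be the infimum of all $a>0$ with the following property: for each $o\in V$ there is a probability measure $\nu_o$ on $V$ such that
\[
\E|Tf(o)|^k\le a^k\,\nu_o|f|^k\qquad\text{for all bounded deterministic }f\,.
\]
We put $\alpha_k(t):=\sup_{u\ge0}\tn{M_tD_u}_k$.
\end{Def}

\begin{Claim}\label{cl:norm}
\begin{enumerate}
\item $\tn{M_t}_k\le1$ and $\tn{H_t}_k\le1$.
\item $\tn{T+T'}_k\le\tn{T}_k+\tn{T'}_k$.
\item If $T$ and $T'$ are independent, then $\tn{TT'}_k\le\tn{T}_k\tn{T'}_k$.
\item If $g$ is a bounded random profile independent of $T$, then $\|Tg(o)\|_k\le\tn{T}_k\sup_x\|g(x)\|_k$.
\end{enumerate}
\end{Claim}

\begin{proof}
Part (a) is Jensen's inequality. Let $(a,\nu_o)$ and $(a',\nu_o')$ be admissible for $T$ and $T'$. For (b), use the measure $(a\nu_o+a'\nu_o')/(a+a')$ and the concavity of $x\mapsto x^{1/k}$. Conditioning on $g$ gives $\E|Tg(o)|^k\le a^k\nu_o\E|g|^k$, which proves (d). With $g=T'f$ it also proves (c), the measure being $\sum_x\nu_o(x)\nu'_x$.
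\end{proof}

In particular, $\alpha_k$ is non-increasing and bounded by $2$. Proposition \ref{prop:smooth}(a) gives
\begin{equation}\label{eq:HD}
\tn{H_rD_u}_k\le C\sqrt{k\phi(r)}\qquad(k\ge4,\ r>0,\ u\ge0)\,,
\end{equation}
the case $k\phi(r)>1$ being trivial. We prove the same bound for $\alpha_k(r)$ from three lemmas. The first one is the cut into a small part and a big part.

\begin{Lemma}\label{lem:cut}
For all $k\ge2$ and $t\ge0$, we have $\alpha_{2k}(t)\le4\sqrt{\alpha_k(t)}$.
\end{Lemma}

\begin{proof}
Let $T:=M_tD_u$, and let $(a,\nu_o)$ be admissible for $T$ with exponent $k$. For $x>0$, write
\[
f=f1_{|f|\le x/4}+f1_{|f|>x/4}\,.
\]
The rows of $T$ have $\ell^1$ norm at most $2$, so the small part contributes at most $x/2$ to $|Tf(o)|$. Markov's inequality for the big part gives
\[
\PP(|Tf(o)|>x)\le(2a/x)^k\,\nu_o\bigl(|f|^k1_{|f|>x/4}\bigr)\,.
\]
Integrating against $2kx^{2k-1}dx$, we get $\E|Tf(o)|^{2k}\le2(8a)^k\nu_o|f|^{2k}\le(16a)^k\nu_o|f|^{2k}$.
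\end{proof}

\begin{Lemma}\label{lem:rec}
For $k\ge4$, $r>0$ and $s,t\ge0$, we have
\[
\alpha_k(s+r+t)\le\alpha_k(s)\,\alpha_k(t)+C\sqrt{k\phi(r)}\,.
\]
\end{Lemma}

\begin{proof}
Note that $M_tD_u=M_{t+u}-M_tH_u=D_{t+u}-D_tH_u$. Writing $M_r=D_r+H_r$, we obtain
\[
M_{s+r+t}D_u=(M_sD_r)(M_tD_u)+M_s(H_rD_{t+u})-M_s(H_rD_t)H_u\,.
\]
The lemma follows from Claim \ref{cl:norm} and \eqref{eq:HD}.
\end{proof}

\begin{Lemma}\label{lem:base}
For all $t>0$, we have $\alpha_2(t)\le C\sqrt{\phi(t)}$.
\end{Lemma}

\begin{proof}
Fix $o$, $u$ and $f$, and let $h_s$ be as in Section \ref{sec:smooth}. Let $(g_s)$ be the dynamics started from $g_0:=D_uf$ with fresh clocks, so that $g_t=M_tD_uf$. Put $\tilde h_s:=(P-I)g_s$.

Let $0<\theta\le t$. We apply \eqref{eq:N} first to $(g_s)$, conditionally on $g_0$, and then to $H_\theta g_0=H_\theta D_uf$. This gives
\begin{align*}
\E g_\theta^2&\le\E(H_\theta g_0)^2+\int_0^\theta\phi(\theta-s)\,H_{\theta-s}\E\tilde h_s^2\,ds\,,\\
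\E(H_\theta g_0)^2&\le\phi(\theta)\int_0^uH_{\theta+u-s}\E h_s^2\,ds\,.
\end{align*}
By \eqref{eq:jensen} we have $\E g_t^2\le H_{t-\theta}\E g_\theta^2$. Hence
\[
\E g_t^2\le\phi(\theta)\int_0^uH_{t+u-s}\E h_s^2\,ds+\int_0^\theta\phi(\theta-s)\,H_{t-s}\E\tilde h_s^2\,ds\,.
\]
We average over $\theta\in(0,t]$. Since $\frac1t\int_0^t\phi\le2\phi(t)$, we get
\[
\E g_t^2\le2\phi(t)\Bigl(\int_0^uH_{t+u-s}\E h_s^2\,ds+\int_0^tH_{t-s}\E\tilde h_s^2\,ds\Bigr)\,.
\]
Evaluate this at $o$ and apply \eqref{eq:diss} to both integrals, the second one conditionally on $g_0$. They are at most $C\nu'f^2$ and $C\nu''\E g_0^2$, where the measures $\nu',\nu''$ have mass at most $C$ and do not depend on $f$. Finally, $\E g_0^2\le\E(M_uf)^2\le H_uf^2$. So we may take $\nu_o$ proportional to $\nu'+\nu''H_u$.
\end{proof}

\begin{Thm}\label{thm:key}
For all $k\in\{2,4,8,\dots\}$ and $t>0$, we have $\alpha_k(t)\le C\sqrt{k\phi(t)}$.
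\end{Thm}

\begin{proof}
By monotonicity we may assume that $t\le n^2$. Choose $A=A(K)$ such that the bound in Lemma \ref{lem:base} is at most $At_*^{-1/4}$, and the last term in Lemma \ref{lem:rec} is at most $A\sqrt k\,r_*^{-1/4}$. Put $L:=(2^{17}A)^4$. We first show by induction that
\begin{equation}\label{eq:ind}
\alpha_k(Lk^2)\le2^{-14}\qquad\text{for all }k\in\{2,4,8,\dots\}\text{ with }Lk^2\le n^2\,.
\end{equation}

The case $k=2$ follows from Lemma \ref{lem:base}. Suppose that \eqref{eq:ind} holds for $k$, put $s:=Lk^2$, and assume that $4s\le n^2$. Lemma \ref{lem:cut} gives $\alpha_{2k}(s)\le2^{-5}$. We apply Lemma \ref{lem:rec} twice, with exponent $2k$ and $r=s/2$. Its last term is at most $A\sqrt{2k}\,(s/2)^{-1/4}\le2^{-16}$, so
\[
\alpha_{2k}(5s/2)\le2^{-10}+2^{-16}\,,\qquad\alpha_{2k}(4s)\le2^{-5}(2^{-10}+2^{-16})+2^{-16}\le2^{-14}\,.
\]
Since $4s=L(2k)^2$, this proves \eqref{eq:ind}.

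Now fix $k\ge4$. For $t<Lk^2$ the theorem follows from $\alpha_k\le2$. Otherwise, put $t_i:=3^iLk^2$ and $x_i:=k^{-1/2}t_i^{1/4}\alpha_k(t_i)$. Then $x_0\le L^{1/4}$. As long as $t_{i+1}\le n^2$, Lemma \ref{lem:rec} with three equal times and \eqref{eq:ind} give
\[
x_{i+1}\le3^{1/4}(2^{-14}x_i+A)\le x_i/2+2A\,.
\]
Hence these $x_i$ are all at most $L^{1/4}$. To finish, use $\alpha_k(t)\le\alpha_k(t_i)$ for the $i$ with $t_i\le t<3t_i$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

We pass from moments to tails in the usual way. If $\|U\|_k\le a\sqrt k+bk$ for all $k\in\{4,8,\dots\}$, then
\begin{equation}\label{eq:tail}
\PP(|U|\ge\epsilon)\le C\exp\Bigl(-\frac{c\epsilon^2}{a^2+b\epsilon}\Bigr)\,.
\end{equation}
This is Markov's inequality with the largest such $k$ for which $a\sqrt k+bk\le\epsilon/e$. If there is no such $k$, the bound is trivial.

\begin{proof}[Proof of Theorem \ref{thm:bernstein}]
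Put $\xi:=f_0-\mu$ and $\phi:=\phi(t)$. By \eqref{eq:tail}, it suffices to prove that
\begin{equation}\label{eq:goal}
\|M_{4t}\xi(o)\|_k\le C\bigl(\sigma\sqrt{k\phi}+k\phi\bigr)\qquad\text{for all }t>0,\ k\in\{4,8,\dots\}\,.
\end{equation}
We may assume that $k\phi\le1$.

Let $w$ be a deterministic probability measure with entries at most $\phi$. We apply the classical Bernstein inequality, in moment form, to $\xi$ and to $\xi^2-\sigma^2$. It gives
\begin{equation}\label{eq:classical}
\|w\xi\|_k\le C\bigl(\sigma\sqrt{k\phi}+k\phi\bigr)\,,\qquad\|w\xi^2\|_{k/2}\le C(\sigma^2+k\phi)\,.
\end{equation}
Since $M_{2t}\xi=M_tD_t\xi+M_tH_t\xi$, Theorem \ref{thm:key}, Claim \ref{cl:norm}(d) and \eqref{eq:classical} show that
\[
\sup_x\|M_{2t}\xi(x)\|_k\le C\sqrt{k\phi}\,.
\]
Now write
\[
M_{4t}\xi=(M_tD_t)M_{2t}\xi+M_t(H_tD_{2t}\xi)+M_t(H_{3t}\xi)\,,
\]
and apply Claim \ref{cl:norm}(d) to each term. The first has $L^k$ norm at most $\alpha_k(t)\cdot C\sqrt{k\phi}\le Ck\phi$. For the second, use Proposition \ref{prop:smooth}(b) conditionally on $\xi$, followed by the second bound in \eqref{eq:classical}. For the third, use the first bound in \eqref{eq:classical}. This proves \eqref{eq:goal}.
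\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frag}]
(a) Let $\xi$ consist of independent uniform signs. Then $\E\sum_vM_{2t}(o,v)^2=\|M_{2t}\xi(o)\|_2^2$. By Claim \ref{cl:norm}(d) and Lemma \ref{lem:base},
\[
\|M_{2t}\xi(o)\|_2\le\alpha_2(t)+\sup_x\|H_t\xi(x)\|_2\le C\sqrt{\phi(t)}\,.
\]

(b) Let the initial opinions be independent Bernoulli variables with mean $\epsilon/2$. Suppose that $\max_vM_t(o,v)\ge\epsilon$, and choose a maximizing vertex as a function of the clocks. With conditional probability $\epsilon/2$ its initial opinion is $1$, and then $f_t(o)\ge\epsilon$. Theorem \ref{thm:bernstein}, with $\sigma^2\le\epsilon/2$, gives
\[
\frac\epsilon2\,\PP\bigl(\max_vM_t(o,v)\ge\epsilon\bigr)\le\PP\bigl(f_t(o)-\mu\ge\epsilon/2\bigr)\le Ce^{-c\epsilon\sqrt{t_*}}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consensus}]
In case (a), put $u:=0$. We claim that in both cases there is $c_1=c_1(K)>0$ such that
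\begin{equation}\label{eq:tau}
\PP(\tau_\delta>u+t)\le Cn\exp(-c_1\delta^2\sqrt t)\qquad\text{for }\delta\in[\epsilon,1],\ 0<t\le n^2\,.
\end{equation}
In case (a), this follows from Theorem \ref{thm:bernstein} and a union bound. In case (b), write $f_{u+t}=M_tH_uf_0+M_tD_uf_0$. The first term has oscillation at most $\delta/2$. By Theorem \ref{thm:key} and \eqref{eq:tail}, each entry of the second term exceeds $\delta/4$ in absolute value with probability at most $C\exp(-c_1\delta^2\sqrt t)$. This proves \eqref{eq:tau}.

We next obtain a rough bound for long times. Since $P$ is $K$-mixing, every profile with values in $[0,1]$ satisfies the hypothesis of (b) with $u=Kn^2$ and $\epsilon=1/2$. By \eqref{eq:tau} and rescaling, for $n\ge C$ the oscillation of any profile is halved within time $(K+1)n^2$ with probability at least $1/2$. The strong Markov property then shows that, from any profile of oscillation at most $a$,
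\begin{equation}\label{eq:rough}
\E(\tau_b)\le Cn^2\lceil\log_2(a/b)\rceil\qquad(0<b\le a)\,.
\end{equation}

Put $\epsilon_0:=\sqrt{5\log n/(c_1n)}$, which is at most $1$ for $n\ge C$, and let $\delta:=\max(\epsilon,\epsilon_0)$. By \eqref{eq:tau} we have $\PP(\tau_\delta>u+n^2)\le Cn^{-4}$. Using \eqref{eq:rough} after time $u+n^2$, we get
\[
\E(\tau_\delta)\le u+\int_0^{n^2}\min\bigl(1,Cne^{-c_1\delta^2\sqrt t}\bigr)\,dt+Cn^{-2}\log n\le u+C\delta^{-4}\log^2n\,.
\]
This proves the theorem if $\epsilon\ge\epsilon_0$. If $\epsilon<\epsilon_0$, we use \eqref{eq:rough} once more, after time $\tau_{\epsilon_0}$. The additional expected time is at most
\[
Cn^2\lceil\log_2(\epsilon_0/\epsilon)\rceil\le Cn^2(\epsilon_0/\epsilon)^4\le C\epsilon^{-4}\log^2n\,.\qedhere
\]
\end{proof}

Theorem \ref{thm:graphs} follows from Theorem \ref{thm:consensus}(a) and Claim \ref{cl:examples}(b).

\section{Proof of the lower bounds for fragmentation}

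\begin{proof}[Proof of Proposition \ref{prop:lower}]
The entries of $P^j$ are binomial probabilities, which are at most $j^{-1/2}$. So \eqref{eq:A1} holds. A walker $X$ from $0$, indexed by elapsed time, is a Poisson process of rate $1/2$. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\PP\bigl(|X_s-s/2|\le\sqrt t\bigr)\ge\tfrac12\qquad(s\le t)\,.
\end{equation}
Thus $H_t(0,\cdot)$ puts mass at least $1/2$ on at most $3\sqrt t$ vertices, and
\[
\E\sum_vM_t(0,v)^2\ge\sum_vH_t(0,v)^2\ge\frac1{12\sqrt t}\,.
\]

Put $\ell:=112\epsilon\sqrt t\le\sqrt t$. The increment $U:=X_t-X_{t-\ell}$ is Poisson with mean $\ell/2$, so
\[
\E\min(U,2\sqrt t)\ge\E U-\frac{\E U^2}{8\sqrt t}\ge\frac\ell4\,.
\]
There are at most $7\sqrt t$ integers within distance $3\sqrt t$ of $(t-\ell)/2$. By \eqref{eq:cheb} and the independence of increments, the expected number of them in $[X_{t-\ell},X_t]$ is at least $\ell/8$. Hence some vertex $v$ satisfies
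\[
\PP(X_{t-\ell}\le v\le X_t)\ge\frac\ell{56\sqrt t}=2\epsilon\,.
\]

Let $\Omega$ be the event that the clock at $v$ is silent during the walker's last $\ell$ units of time, so $\PP(\Omega)=e^{-\ell}$. Conditioning on $\Omega$ amounts to deleting these rings. After the deletion, every walker with $X_{t-\ell}\le v\le X_t$ ends at $v$. Therefore $\E(M_t(0,v)\mid\Omega)\ge2\epsilon$. Since $M_t(0,v)\le1$, it follows that $\PP(M_t(0,v)\ge\epsilon\mid\Omega)\ge\epsilon$.
\end{proof}

\section{Conclusions and Open questions}

With bounded i.i.d.\ opinions, the worst-case consensus time of the asynchronous DeGroot dynamics on graphs of bounded degree has order $\epsilon^{-4}\log^2n$, throughout the range of $\epsilon$ covered by the lower bound in Fact \ref{fact:EPP}. Under \eqref{eq:A1}, the critical values of both fragmentation exponents, $\alpha$ and $\beta$, equal $1/2$.

Our constants grow quickly with $K$, because Lemma \ref{lem:split} prescribes up to $K$ consecutive rings. We do not know the optimal dependence on $\Delta$ in Theorem \ref{thm:graphs} for irregular graphs.

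We have also used only the decay rate $t^{-1/2}$ of the heat kernel. On networks where it decays like $t^{-d/2}$, one may ask whether the consensus time for fixed $\epsilon$ is $O(\log n+(\log n)^{2/d})$. The borderline case $d=2$ seems to need a more efficient way of doubling moments.

\end{document}
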